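\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\KL}{KL}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Interleaved Hybrid Digital/Analog Schemes for Secure Transmission with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Villard, Piantanida and Shamai gave a hybrid digital/analog inner bound for the secure transmission of a source over a wiretap channel with side information at both receivers. We enlarge this bound by letting the order of the analog symbols carry a message. On a family of finite systems the new scheme is optimal, whereas every finite-letter extension of hybrid coding is suboptimal, by an arbitrarily large factor. We then consider the Gaussian case that was left open, in which the legitimate receiver has the better channel and the worse side information. We give a closed-form equivocation rate that is always within $0.21$ bit of the optimum, and a new converse showing that it is exact to first order at both ends of the open range. Throughout that range, both separation and the known outer bound are proved not to be tight.
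\end{abstract}

%==========================================================
\section{Introduction}

A sender, Alice, observes a memoryless source and describes it to a receiver, Bob, over a noisy channel. An eavesdropper, Eve, hears the transmission through a second channel. Each receiver also holds a sequence correlated with the source. Alice has to meet a distortion target at Bob while keeping Eve's equivocation about the source as large as possible.

This problem joins the wiretap channel~\cite{wyner,ck} to source coding with side information~\cite{wz}. Merhav~\cite{merhav} proved separation when both of Eve's observations are degraded. Villard, Piantanida and Shamai~\cite{vps11,vps14} gave a digital inner bound, a hybrid inner bound and an outer bound for the general problem. In the Gaussian setup they solved every case but one: Bob has the better channel and the worse side information. There they found the region only when Bob has no side information at all. To our knowledge their bounds are still the best available for this model. Related work treats side information at Bob only~\cite{bp}, superposition hybrid coding without side information~\cite{scp} (building on~\cite{mlk}), and a two-phase model~\cite{cbg}. Yu, Li and Li~\cite{yll} permute an uncoded transmission according to a shared secret key in order to encrypt it.

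In this paper we also permute the channel input, but there is no key. The permutation is a message, which Bob finds by matching his channel output with his side information. Section~\ref{sec:def} recalls the model and the known bounds. Section~\ref{sec:main} derives the new single-letter inner bound. Section~\ref{sec:gauss} treats the open Gaussian case. We do not obtain its exact region; we bracket it, determine it to first order at both ends, and show that the natural closed-form guess is false in general. Section~\ref{sec:ex} gives finite systems for which the new bound is tight and hybrid coding is not.

\subsection*{Notations}
We write $x^n=(x_1,\dots,x_n)$ and $[x]_+=\max\{0;x\}$. Entropy, differential entropy, mutual information and relative entropy are denoted by $H$, $h$, $I$ and $\KL$. Logarithms are natural, except in Section~\ref{sec:ex}.

%==========================================================
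\section{Problem Definition and Prior Results}
\label{sec:def}

\subsection{Problem Definition}

Alice, Bob and Eve observe $A^n$, $B^n$ and $E^n$, drawn i.i.d.\ from $p(abe)$. A memoryless channel $p(yz|x)$ has input $X$ at Alice and outputs $Y$ at Bob and $Z$ at Eve. Outside the Gaussian model of Section~\ref{sec:gauss}, alphabets are finite and the distortion measure $d$ is bounded. It is extended to blocks by averaging.

\begin{definition}
An $n$-code consists of a stochastic encoder $A^n\mapsto X^n$ and a decoder $(B^n,Y^n)\mapsto\hat A^n$. A pair $(D,\Delta)$ is \emph{achievable} if for each $\varepsilon>0$ some code satisfies
\[
\bE\,d(A^n,\hat A^n)\le D+\varepsilon\ ,\qquad \tfrac1nH(A^n|E^nZ^n)\ge\Delta-\varepsilon\ .
\]
The set of achievable pairs is $\cR^*$. We call $\frac1nI(A^n;E^nZ^n)$ the \emph{leakage} of the code.
\end{definition}

\begin{remark}
\label{rem:public}
The region is closed and, by time-sharing, convex. In the Gaussian model this remains true with the input power as a third coordinate. By Jensen's inequality, the region is therefore unchanged if codes may depend on a random variable that is independent of the sources and known to all three nodes.
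\end{remark}

\subsection{Prior Results}

\begin{theorem}[Digital Scheme and Outer Bound~\cite{vps11,vps14}]
\label{th:dig}
The region $\cR^*$ contains the set $\cR_{\rm dig}$ of pairs such that, for some law $p(u|v)p(v|a)p(abe)\,p(q|t)p(tx)p(yz|x)$ and some function $\hat A$,
\begin{gather*}
I(U;A|B)\le I(Q;Y)\ ,\quad I(V;A|B)\le I(T;Y)\ ,\quad D\ge\bE\,d(A,\hat A(V,B))\ ,\\
\Delta\le H(A|UE)-\big[I(V;A|UB)-I(T;Y|Q)+I(T;Z|Q)\big]_+\ .
\end{gather*}
It is contained in the set $\cR_{\rm out}$ obtained by allowing any $p(uv|a)$, dropping the first inequality, and replacing $I(V;A|UB)$ with $I(V;A|B)-I(U;A|B)$.
\end{theorem}

\begin{theorem}[Hybrid Scheme~\cite{vps11,vps14}]
\label{th:hyb}
The region $\cR^*$ contains the set $\cR_{\rm hyb}$ of pairs such that, for some law $p(u|v)p(vx|a)p(abe)p(yz|x)$ with $x=x(v,a)$ and some function $\hat A$,
\begin{gather*}
I(U;A)\le I(U;BY)\ ,\quad I(V;A|U)\le I(V;BY|U)\ ,\quad D\ge\bE\,d(A,\hat A(V,B,Y))\ ,\\
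\Delta\le H(A|UE)-I(V;A|U)-I(X;Z|UE)+\min\{I(V;BY|U);I(V;AZ|U)\}\ .
\end{gather*}
\end{theorem}

%==========================================================
\section{Interleaved Hybrid Coding for Secure Transmission}
\label{sec:main}

\subsection{Main Result}

\begin{theorem}[Interleaved Hybrid Scheme]
\label{th:main}
The region $\cR^*$ contains the set $\cR_{\rm int}$ of pairs such that, for some law $p(uvx|a)p(abe)p(yz|x)$ and some function $\hat A$,
\begin{align}
I(UV;A)&\le I(UV;BY)+I(B;Y)\ ,\label{eq:m1}\\
D&\ge\bE\,d(A,\hat A(U,V,B,Y))\ ,\label{eq:m2}\\
\Delta&\le H(A|UE)-I(V;A|U)-I(AV;Z|UE)+R_2\ ,\label{eq:m3}
\end{align}
where
\begin{equation}
R_2=\min\big\{I(V;AZ|U)\,;\ I(V;BY|U)\,;\ I(UV;BY)+I(B;Y)-I(U;A)\big\}\ .\label{eq:m4}
\end{equation}
The same holds in the Gaussian model, with $h$ in place of $H$, for real vectors $U,V$ such that $I(UV;A)<\infty$, provided $\bE X^2\le P$.
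\end{theorem}

The new feature is the term $I(B;Y)$. An analog input makes $Y$ correlated with $B$, so that part of the channel is spent on what Bob already knows. That same correlation lets Bob undo an unknown permutation of the input. The choice of permutation can thus carry $I(B;Y)$ nats per symbol, which is the rate that had been lost.

We will use the theorem in an equivalent form. Since $B$ and $Y$ are independent given $(A,U,V)$, we have $I(AUV;BY)+I(B;Y)=I(A;B)+I(AUV;Y)$. Adding $I(A;BY|UV)$ to both sides turns~\eqref{eq:m1} into
\begin{equation}
I(A;UVBY)\le I(A;B)+I(AUV;Y)\ .\label{eq:m1b}
\end{equation}
Inequality~\eqref{eq:m3} reads $\Delta\le H(A)-L$ with $L=I(UV;A)+I(AV;EZ|U)-R_2$. By the chain rule,
\begin{equation}
L=\max\big\{L_1\,;\ L_2+[g-I(B;Y)]_+\big\}\ ,\label{eq:L}
\end{equation}
where
\begin{gather*}
L_1=I(A;UEZ)\ ,\qquad g=I(U;A)-I(U;BY)\ ,\\
L_2=I(A;UVBY)+I(AV;EZ|U)-I(AV;BY|U)\ .
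\end{gather*}
We also note that
\begin{equation}
g-I(B;Y)=I(U;A)+I(AX;BY|U)-I(A;B)-I(X;Y)\ .\label{eq:g}
\end{equation}

\subsection{Proof}

If Bob's channel has zero capacity, then~\eqref{eq:m1} gives $I(UVY;A|B)=0$. Bob then reaches distortion $D$ from $B$ alone, and a constant input has leakage $I(A;E)\le L_1$. Assume from now on that the capacity is positive.

Put $R_1=\max\{I(U;A);I(UV;A)-R_2\}$. Then $R_2\ge0$ and, with $\gamma=I(B;Y)$,
\begin{equation}
\begin{aligned}
R_2&\le I(V;BY|U)\ ,& R_1+R_2&\le I(UV;BY)+\gamma\ ,\\
R_2&\le I(V;AZ|U)\ ,& R_1+R_2&\le I(UV;AZ)\ .
\end{aligned}
\label{eq:rates}
\end{equation}
Fix $\delta>0$. Steps 1--5 show that, whenever~\eqref{eq:rates} holds for some $\gamma\geq0$, distortion $D+o(1)$ and leakage $L+3\delta+o(1)$ are attained if Alice may also send Bob a side message of rate $\gamma+4\delta$. They follow the likelihood-encoder approach of~\cite{scp}. Step 6 makes $\gamma$ negligible.

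We use two standard facts about a superposition codebook. It has $e^{nr_1}$ i.i.d.\ words $u^n(j_1)$ and, for each of them, $e^{nr_2}$ conditionally i.i.d.\ words $v^n(j_1,j_2)$. Let a uniformly chosen pair of words be sent through a memoryless channel $p(w|uv)$.
\begin{itemize}
\item \emph{Soft covering}~\cite[Cor.~VII.8]{cuff}. If $r_1>I(U;W)$ and $r_1+r_2>I(UV;W)$, the expected total variation between the law of $W^n$ and the i.i.d.\ law tends to zero.
\item \emph{Packing}~\cite[Ch.~5]{egk}. Both indices are decodable from $W^n$ with vanishing error probability if $r_2<I(V;W|U)$ or $r_2=0$, and $r_1+r_2<I(UV;W)$ or $r_1=0$.
\end{itemize}
Both facts need only the weak law of large numbers for information densities. They hold on general alphabets when the mutual informations are finite.

\subsubsection{Codebook generation}
Draw such a codebook $\cC$ with rates $R_1+\delta$ and $R_2+\delta$. By Remark~\ref{rem:public} it may be kept as public randomness. Define an \emph{ideal} system in which $J=(J_1,J_2)$ is uniform, $(\bar A^n,X^n)$ is generated from the chosen words through $p(ax|uv)$, and $(\bar B^n,\bar E^n)$ is generated from $\bar A^n$. Averaged over $\cC$, all sequences of this system are jointly i.i.d.\ with the law in the theorem.

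\subsubsection{Encoding}
By soft covering and maximal coupling given $\cC$, Alice can generate $(J,\bar A^n,X^n)$ from $A^n$ so that $\tau_n=\Pr\{\bar A^n\ne A^n\}\to0$. She sends $X^n$. On the event $\bar A^n=A^n$ we take $(\bar B^n,\bar E^n)=(B^n,E^n)$.

\subsubsection{Decoding}
The side message consists of parts of $J_1$ and $J_2$ of rates $\gamma+2\delta$ and $2\delta$, or of the whole index when it is shorter. By the first line of~\eqref{eq:rates}, the remaining subcodebook satisfies the packing conditions for $W=(B,Y)$. Hence Bob finds $J$ with probability tending to one, and he applies $\hat A$ symbol by symbol.

\subsubsection{Distortion at Bob}
Outside an event of vanishing probability, the distortion is that of the i.i.d.\ system. Its mean is therefore at most $D+o(1)$. In the Gaussian model, Bob also projects his estimate on the centered ball whose squared radius is four times the number of source symbols. This does not increase the error when the source lies in the ball, and it makes the error uniformly integrable.

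\subsubsection{Equivocation rate at Eve}
By the second line of~\eqref{eq:rates}, $J$ is decodable from $(\bar A^n,Z^n)$ and $4n\delta$ further nats. Fano's inequality gives $H(J|\bar A^nZ^n\cC)\le4n\delta+o(n)$. Since the ideal system is i.i.d.,
\begin{align*}
H(J|\bar A^n\cC)&\ge n\big(R_1+R_2+2\delta-I(UV;A)\big)\ ,\\
I(\bar A^nJ;\bar E^nZ^n|\cC)&\le n\big(R_1+\delta+I(AV;EZ|U)\big)\ .
\end{align*}
Consequently,
\[
I(\bar A^n;\bar E^nZ^n|\cC)=I(\bar A^nJ;\bar E^nZ^n|\cC)-I(J;Z^n|\bar A^n\cC)\le n(L+3\delta)+o(n)\ .
\]
To return to the true source, condition on whether $\bar A^n=A^n$. This changes each of the two leakages by at most $\frac1n\log2$, and they agree on that event. The complementary event contributes $O(\tau_n)$ for finite alphabets. In the Gaussian model the conditional powers of $A^n$ and $X^n$ on it are $O(1/\tau_n)$, so it contributes at most $\tau_n\log(1+O(1/\tau_n))\to0$.

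\subsubsection{Interleaving}
Take $m$ i.i.d.\ copies of all the variables and an independent uniform permutation $\Pi$ of $\{1,\dots,m\}$. Regard $A^m$ as one source letter and set
\[
U'=(U^m,\Pi)\ ,\qquad V'=V^m\ ,\qquad X'=\Pi(X^m)\ .
\]
The outputs are $Y'=\Pi(Y^m)$ and $Z'=\Pi(Z^m)$, and they can be put back in order once $\Pi$ is known. The distortion is thus unchanged. The quantities $I(U;A)$, $I(UV;A)$ and all those conditioned on $U$ are multiplied by $m$. Moreover $I(U'V';A^mZ')\ge mI(UV;AZ)$. Since $\Pi$ is independent of $B^m$ and also of $Y'$,
\begin{align*}
I(U'V';B^mY')&=mI(UV;BY)+I(\Pi;Y'|B^m)\\
&=mI(UV;BY)+mI(B;Y)-I(B^m;Y')\ .
\end{align*}
So the new variables satisfy~\eqref{eq:rates} with rates $mR_1,mR_2$ and with $\gamma_m=I(B^m;Y')$.

We claim that $\gamma_m=o(m)$. Let $[Y]$ be a quantization of $Y$ with $k$ values. Given its type, the sequence $[Y']$ is uniform on the type class and independent of $B^m$. Hence
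\[
\gamma_m\le I(B^m;[Y'])+I(B^m\Pi;Y'|[Y'])\le k\log(m+1)+mI(B;Y|[Y])\ .
\]
As $I(B;Y)<\infty$, a fine quantization makes $I(B;Y|[Y])$ arbitrarily small.

\subsubsection{End of proof}
Apply Steps 1--5 to the new variables. The side message has rate $(\gamma_m+4\delta)/m$ per source symbol. Send it with a channel code over extra time slots, whose source symbols are not described. These slots add a bounded amount each to the total distortion and leakage, and their fraction vanishes as $m\to\infty$. \hfill$\blacksquare$

\subsection{Special Cases}

Let $\cR_{\rm sup}\subseteq\cR_{\rm int}$ be obtained by deleting $I(B;Y)$ from~\eqref{eq:m1} and~\eqref{eq:m4}. This is the analogue, for the present model, of the superposition scheme of~\cite{scp}.

\subsubsection{Hybrid schemes}
Under the conditions of Theorem~\ref{th:hyb} we have $I(AV;Z|UE)=I(X;Z|UE)$. The two rate conditions add up to $I(UV;A)\le I(UV;BY)$, and the first makes the third term of the minimum inactive. Hence $\cR_{\rm hyb}\subseteq\cR_{\rm sup}$.

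\subsubsection{Digital schemes}
Given the variables of Theorem~\ref{th:dig}, use $(U,Q)$ and $(V,T)$ as the two layers. The two digital rate conditions give $g\le0$ and the rate condition of $\cR_{\rm sup}$. Furthermore $L_1=I(A;UE)$ and $L_2=L_1+I(V;A|UB)-I(T;Y|Q)+I(T;Z|Q)$. Therefore
\[
\cR_{\rm dig}\cup\cR_{\rm hyb}\subseteq\cR_{\rm sup}\subseteq\cR_{\rm int}\subseteq\cR^*\ .
\]

%==========================================================
\section{Secure Transmission of a Gaussian Source with Side Information at Both Receivers}
\label{sec:gauss}

\subsection{System Model}

Let $A\sim\cN(0,1)$. The observations $B,E$ are $A$ plus independent Gaussian noises of variances $P_B,P_E$. The outputs $Y,Z$ are $X$ plus Gaussian noises of variances $P_Y,P_Z$. The average input power is at most $P$, distortion is quadratic, and equivocation is differential. As in~\cite{vps11}, we describe it by $D_E=e^{2\Delta}/(2\pi e)$, so that leakage $L$ corresponds to $1/D_E=e^{2L}$. The largest achievable value at distortion $D$ is denoted by $D_E^*$.

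Separation is optimal if $P_B\le P_E$ or $P_Y\ge P_Z$~\cite{vps11,vps14}. We assume the remaining case
\[
P_Y<P_Z\ ,\qquad P_E<P_B<\infty\ .
\]
Only the marginal channels matter, so we take $Z$ to be $Y$ plus independent noise. Write $s_B=1/P_B$, and likewise $s_E,s_Y,s_Z$. Define
\[
M=(1+s_B)(1+s_YP)\ ,\quad D_0=\frac{1+s_ZP}{M}\ ,\quad \eta=\frac{D_0}D-1\ ,\quad \rho=\frac{P+P_Z}{P+P_Y}>1\ .
\]
No distortion below $1/M$ is achievable. For $D\ge D_0$ the digital scheme attains the trivial bound $1/D_E=1+s_E$. We thus assume $1/M\le D<D_0$, that is, $0<\eta\le s_ZP$. To each value of $D_E$ we associate a number $\sigma$ by
\begin{equation}
\frac1{D_E}=1+s_E+(1+\sigma)\,\eta\ ,\label{eq:sigma}
\end{equation}
and we let $\sigma^*$ correspond to $D_E^*$. In these terms, \cite[Thm.~4]{vps11} states that $\sigma^*=0$ when $s_B=0$.

\subsection{Statement of the Results}

\begin{theorem}[Gaussian sources]
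\label{th:gauss}
Let $\bar\sigma=\min\{s_E\,;\,\rho s_B\}$.
\begin{itemize}
\item[(a)] We have $s_B<\sigma^*\le\bar\sigma$. The equivocation rate given by $\bar\sigma$ is within $\frac12\log_2\frac43<0.21$ bit of the optimum.
\item[(b)] There is a function $\omega$, depending only on $(P,P_Y,P_Z)$, with $\omega(x)\to0$ as $x\to0$, such that
\[
0\le(\bar\sigma-\sigma^*)\,\eta\le(\bar\sigma-s_B)\;\omega\Big(\frac{\bar\sigma-s_B}{1+s_B}\Big)\ .
\]
\end{itemize}
\end{theorem}

In particular, for fixed $s_E$ and uniformly in $D$,
\[
\frac1{D_E^*}=\begin{cases}
1+s_E+(1+\rho s_B)\,\eta+o(s_B)&\text{as }s_B\to0\ ,\\
(1+s_E)(1+\eta)+o(s_E-s_B)&\text{as }s_B\to s_E\ .
\end{cases}
\]
One might expect that $\sigma^*=\bar\sigma$ everywhere. Part (a) of the next theorem disproves this whenever $s_E\le\rho s_B$. As in~\cite{vps11}, the regions of Section~\ref{sec:def} are evaluated under the constraint $\Var X\le P$.

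\begin{theorem}[Strict inclusions]
\label{th:strict}
For all parameters in the above range:
\begin{itemize}
\item[(a)] $\sigma^*<s_E$.
\item[(b)] The supremum of $D_E$ over $\cR_{\rm dig}$, with arbitrary auxiliary variables, is strictly smaller than $D_E^*$. So is the supremum over $\cR_{\rm hyb}$ with jointly Gaussian variables.
\item[(c)] $\cR_{\rm out}$ contains a point with distortion $D$ and $D_E>D_E^*$.
\end{itemize}
\end{theorem}

Together with~\cite{vps11}, this shows that the digital scheme yields the whole Gaussian region if and only if $P_B\le P_E$ or $P_Y\ge P_Z$.

\subsection{Interleaved Hybrid Coding}
\label{sec:ach}

\subsubsection{Gaussian variables}
For jointly Gaussian $(U,A,X)$, put $u=1/\Var(A|U)$, $p=\Var(X|U)$, $q=\Var(X|UA)$ and
\[
\ell=1+s_Zq\ ,\quad F_B=u(1+s_Yp)+s_B(1+s_Yq)\ ,\quad F_E=u(1+s_Zp)+s_E\ell\ .
\]
Since $\Var(X|UB)=q+(p-q)u/(u+s_B)$, and similarly for $E$,
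\begin{equation}
e^{2I(AX;BY|U)}=\frac{F_B}u\ ,\qquad e^{2I(AX;EZ|U)}=\frac{F_E}u\ ,\qquad e^{2L_1}=\frac{F_E}\ell\ .\label{eq:F}
\end{equation}
For every $x$ we have $(1+s_B)D_0(1+s_Yx)=1+s_Zx-(\rho-1)s_Z(P-x)$. Using this at $x=p$ and $x=q$ gives the identity
\begin{equation}
F_E=(1+\rho s_B)D_0F_B+(s_E-\rho s_B)\ell+(\rho-1)\big[us_Z(P-p)+s_BD_0(M-F_B)\big]\ .\label{eq:id}
\end{equation}

Choose $p=P$, then $q\in[0,P)$ such that $\ell=DM$, then $u\ge1$ such that $F_B=M$. Write $A=U+A'$ with independent Gaussian terms and $\Var A'=1/u$. Let $X'\sim\cN(0,q)$ be independent of both, and set
\[
X=\beta A'+X'\ ,\qquad V=\alpha A'+X'\ ,\qquad \beta^2=u(P-q)\ .
\]
If $q>0$, then
\[
1/\Var(A|UVBY)=u+s_B+\alpha^2/q+s_Y(\beta-\alpha)^2\ .
\]
The minimum over $\alpha$ is $M/(1+s_Yq)\le1/D$, so some $\alpha$ gives $\Var(A|UVBY)=D$. If $q=0$, a constant $V$ gives $\Var(A|UVBY)=1/M=D$.

In both cases $X$ is a function of $(A,U,V)$. Condition~\eqref{eq:m1b} reads $1/D\le M$. By~\eqref{eq:g} and~\eqref{eq:F}, $g-I(B;Y)=\frac12\log(F_B/M)=0$. Finally, by~\eqref{eq:id},
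\[
e^{2L_1}=e^{2L_2}=\frac{F_E}{DM}=1+s_E+(1+\rho s_B)\eta\ .
\]
Theorem~\ref{th:main} thus gives $\sigma^*\le\rho s_B$.

\subsubsection{Non-Gaussian variables: proof of Theorem~\ref{th:strict}(a)}
We perturb the digital scheme, in the spirit of Abbe and Zheng~\cite{az}. Let $t=1/D-1-s_B>0$ and $S=\sqrt tA+N$, with $N\sim\cN(0,1)$ independent. Given $S$, and independently of $(A,B,E)$, draw $X$ with density
\[
1+\epsilon\sin(\nu S)\sin x
\]
with respect to $\cN(0,P)$, where $0<\epsilon<1$. Then $X\sim\cN(0,P)$. Take $U$ constant and $V=(S,X)$. Bob's distortion is $D$ and $I(A;VBY)=\frac12\log(1/D)$. Hence~\eqref{eq:m1b} holds, $g=0$, and
\begin{align*}
L_1&\le\tfrac12\log(1+s_E)+I(S;X)\ ,\\
L_2&=\tfrac12\log\big[(1+s_E)(1+\eta)\big]+I(B;Y)-I(E;Z)\ .
\end{align*}
As $\eta>0$, we have $L_1<L_2$ for small $\epsilon$. It remains to make $I(E;Z)>I(B;Y)$.

Let $f_B=\bE[\sin\nu S|B]$ and $f_Y=\bE[\sin X|Y]$, and define $f_E,f_Z$ likewise. The density of $(B,Y)$ with respect to the product of its marginals is $1+\epsilon f_Bf_Y$. Therefore
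\[
I(B;Y)=\tfrac{\epsilon^2}2\,\bE f_B^2\,\bE f_Y^2+O(\epsilon^3)\ ,\qquad
I(E;Z)=\tfrac{\epsilon^2}2\,\bE f_E^2\,\bE f_Z^2+O(\epsilon^3)\ .
\]
Here $\bE f_Y^2$ and $\bE f_Z^2$ are positive and do not depend on $\nu$. Also $f_B=e^{-\nu^2\Var(S|B)/2}\sin(\nu\bE[S|B])$, and similarly for $f_E$. Since $\Var(S|E)<\Var(S|B)$, the ratio $\bE f_E^2/\bE f_B^2$ tends to infinity with $\nu$. Taking $\nu$ large and then $\epsilon$ small gives $\sigma^*<s_E$. \hfill$\blacksquare$

\subsection{An Entropy Inequality}

In this subsection and the next, random vectors lie in $\bR^n$, superscripts are dropped, and all information quantities are divided by $n$. We write $\ip{S}{S'}=\frac1n\bE[S\cdot S']$, $\norm S^2=\ip SS$ and $\mmse(S|W)=\norm{S-\bE[S|W]}^2$. For a vector $S$, we let $S_t=\sqrt tS+N$, where $N$ is a fresh standard Gaussian vector.

The I-MMSE formula~\cite{gsv} states that $\frac d{dt}I(S;S_t|W)=\frac12\mmse(S|S_tW)$. It gives
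\begin{equation}
\tfrac t2\mmse(S|S_tW)\le I(S;S_t|W)\le\tfrac t2\mmse(S|W)\ .\label{eq:immse}
\end{equation}
For standard Gaussian $A$, the maximum-entropy bound and the conditional entropy power inequality (EPI)~\cite[Ch.~2]{egk} give
\begin{gather}
\mmse(A|W)\ge e^{-2I(A;W)}\ ,\quad\text{hence}\quad\norm{\bE[A|W]}^2\le2I(A;W)\ ,\label{eq:rd}\\
e^{2I(A;WA_t)}\ge e^{2I(A;W)}+t\ .\label{eq:epi}
\end{gather}

The EPI bounds $h(Y|A_s)-h(Z|A_s)$ by $-\frac12\log\rho$. Our converse rests on the fact that, to first order in $s$, this bound survives when Eve's observation is $\rho$ times stronger.

\begin{proposition}
\label{prop:key}
For each $\rho>1$ there is a nondecreasing function $\omega_0$, with $\omega_0(s)\to0$ as $s\to0$, such that the following holds for every $n$. Let $A$ be standard Gaussian. Let $Y$ have any joint law with $A$, with finite $h(Y)$ and $\norm Y^2\le v$. Let $Z$ be $Y$ plus independent $\cN(0,(\rho-1)vI_n)$ noise. Then
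\[
h(Y|A_s)-h(Z|A_{\rho s})\le-\tfrac12\log\rho+s\,\omega_0(s)\ .
\]
\end{proposition}

The proof combines three known devices: conditioning on a weak Gaussian observation (see~\cite{eam}), conditionally independent copies~\cite{zy}, and interpolation between two Gaussian models~\cite{gt}.

\begin{IEEEproof}
\emph{Step 1: Reduction.} Adding a constant to $Y$, we may assume $\norm Y^2=v$. Let $\Gamma$ be the law that $(Y,Z)$ would have if $Y$ were $\cN(0,vI_n)$. Put $d_Y=\KL(P_Y\|\Gamma_Y)$ and $d_Z=\KL(P_Z\|\Gamma_Z)$. The claim is
\begin{equation}
I(A_{\rho s};Z)-I(A_s;Y)+d_Z-d_Y\le s\,\omega_0(s)\ .\label{eq:claim}
\end{equation}
Under $\Gamma$ the squared correlation is $1/\rho$. Nelson's hypercontractive inequality~\cite{nelson}, in its entropic form~\cite{cce}, states that for every law $Q$,
\[
\tfrac1{p_1}\KL(Q_Y\|\Gamma_Y)+\tfrac1{p_2}\KL(Q_Z\|\Gamma_Z)\le\KL(Q\|\Gamma)
\]
whenever $p_1,p_2>1$ and $(p_1-1)(p_2-1)\ge1/\rho$. Take $p_1=1+\lambda/\rho$ and $p_2=1+1/\lambda$ with $\lambda>0$. Apply the inequality to the law of $(Y,Z)$ given an arbitrary variable $W$, and average. Since $P_{Z|Y}=\Gamma_{Z|Y}$, we get
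\begin{equation}
I(W;Z)+d_Z\le\frac{1+\lambda}\rho\big(I(W;Y)+d_Y\big)+\Big(1+\frac1\lambda\Big)I(W;Z|Y)\ .\label{eq:hc}
\end{equation}
In particular $d_Z\le d_Y/\rho$, so the left side of~\eqref{eq:claim} is at most $\rho s/2-(1-1/\rho)d_Y$. We may thus assume $d_Y\le\rho^2s/(2\rho-2)$.

Fix an integer $m\ge2$, and let $s$ be so small that $\rho s$ and $\rho^2s/(2\rho-2)$ are at most $m^{-m-3}$. It suffices to prove
\begin{equation}
I(A_{\rho s};Z)-I(A_s;Y)\le\rho s\cdot O(m^{-1/2})\ ,\label{eq:goal}
\end{equation}
where all implied constants are absolute.

\emph{Step 2: A weak observation.} The function $\phi(t)=\mmse(A|A_tZ)$ is nonincreasing with values in $[0,1]$. Hence one of the $m$ numbers $\delta\in\{m^{-4},\dots,m^{-m-3}\}$ satisfies $\phi(\delta)-\phi(m\delta)\le1/m$. Note that $\rho s\le\delta$ and $d_Y\le\delta$. Put $U=A_\delta$ and $C=\bE[A|UZ]$.

Suppose that $I(W;A|UZ)\le\delta$. With $t=(m-1)\delta$, \eqref{eq:immse} gives
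\[
\tfrac t2\phi(m\delta)\le I(A;A_t|UZ)\le\delta+\tfrac t2\mmse(A|WUZ)\ .
\]
It follows that
\begin{equation}
\norm{\bE[A|WUZ]-C}^2=\phi(\delta)-\mmse(A|WUZ)\le\frac1m+\frac2{m-1}\le\frac5m\ .\label{eq:pin}
\end{equation}
Draw $\tilde A$ from the law of $A$ given $(U,Z)$, conditionally independently of $(A,Y)$. The triples $(\tilde A,U,Z)$ and $(A,U,Z)$ have the same law. So~\eqref{eq:pin} also holds for $\tilde A$, whenever $I(W;\tilde A|UZ)\le\delta$.

\emph{Step 3: Interpolation.} For $\theta\in[0,1]$, let
\[
T=\big(A_{\theta s},\tilde A_{(1-\theta)\rho s}\big)\ ,\quad \Omega=(T,Y,Z)\ ,\quad \mu=\bE[A|\Omega]\ ,\quad \tilde\mu=\bE[\tilde A|\Omega]\ ,
\]
and $\psi(\theta)=I(A\tilde A;T|YZ)$. Then
\[
\psi(1)=\tfrac12\log(1+s)-I(A_s;Y)\ ,\qquad
\psi(0)\le I(\tilde A;\tilde A_{\rho s}|Z)=\tfrac12\log(1+\rho s)-I(A_{\rho s};Z)\ .
\]
The I-MMSE formula gives $\psi'(\theta)=\frac s2\big[1-\norm\mu^2-\rho(1-\norm{\tilde\mu}^2)\big]$. Since $\log\frac{1+\rho s}{1+s}\le(\rho-1)s$, we obtain
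\[
I(A_{\rho s};Z)-I(A_s;Y)\le\frac s2\int_0^1\big(\rho\norm{\tilde\mu}^2-\norm\mu^2\big)\,d\theta\ .
\]
Thus~\eqref{eq:goal} follows if, for each $\theta$,
\begin{equation}
\norm{\tilde\mu}^2\le\norm\mu^2/\rho+O(m^{-1/2})\ .\label{eq:goal2}
\end{equation}

\emph{Step 4: Copies.} We have $\psi(\theta)\le\rho s/2\le\delta/2$ and $I(\tilde A;Y|Z)\le I(U;Y|Z)\le I(U;A|Z)\le\delta/2$. As $I(A;Z|Y)=0$, this gives
\begin{equation}
I(A;\Omega|Y)\le\delta\ ,\qquad I(\tilde A;\Omega|Z)\le\delta\ .\label{eq:small}
\end{equation}
Draw $A^{(1)},\dots,A^{(m)}$ from the law of $A$ given $\Omega$, and $\tilde A^{(1)},\dots,\tilde A^{(m)}$ from the law of $\tilde A$ given $\Omega$. Given $\Omega$, these draws are independent of each other and of all earlier variables. Each is marginally standard Gaussian.

For $W=\tilde A^{(1)}$, both $I(W;A|UZ)$ and $I(W;\tilde A|UZ)$ are at most $I(W;\Omega|Z)\le\delta$. By~\eqref{eq:pin} and the Cauchy--Schwarz inequality, $|\ip W{A-C}|$ and $|\ip W{\tilde A-C}|$ are at most $\sqrt{5/m}$. Therefore
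\begin{equation}
\big|\ip{\tilde\mu}{\mu}-\norm{\tilde\mu}^2\big|=|\ip W{A-\tilde A}|\le2\sqrt{5/m}\ .\label{eq:orth}
\end{equation}

Let $S$ and $\tilde S$ be the averages of the two families of copies. Then $\norm S\le1$ and
\begin{equation}
\ip S{\tilde S}=\ip\mu{\tilde\mu}\ ,\quad \norm S^2\le\norm\mu^2+\tfrac1m\ ,\quad \norm{\tilde S}^2\le\norm{\tilde\mu}^2+\tfrac1m\ .\label{eq:avg}
\end{equation}
The information about $\Omega$ in conditionally independent draws is subadditive. Hence~\eqref{eq:small} shows that $I(S;Z|Y)$ and $I(\tilde S;S|Z)$ are at most $m\delta\le m^{-3}$.

\emph{Step 5: Contraction.} Put $t=1/m$. For each $j$ we have $I(A^{(j)};S_t)\le I(S;S_t)\le t/2$. By~\eqref{eq:rd} and the triangle inequality, $\norm{\bE[S|S_t]}^2\le t$. Using~\eqref{eq:immse},
\begin{align*}
I(S_t;S)&\ge\tfrac t2\big(\norm S^2-t\big)\ ,\\
I(S_t;S|Z)&\le I(S;\tilde S|Z)+I(S_t;S|\tilde SZ)\le m^{-3}+\tfrac t2\norm{S-\tilde S}^2\ .
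\end{align*}
Subtracting these bounds gives
\[
I(S_t;Z)\ge\tfrac t2\big(2\ip S{\tilde S}-\norm{\tilde S}^2-t\big)-m^{-3}\ .
\]
On the other hand, \eqref{eq:hc} with $W=S_t$ and $\lambda=1/m$ gives
\[
I(S_t;Z)\le\frac{1+1/m}\rho\Big(\frac t2\norm S^2+m^{-4}\Big)+(1+m)m^{-3}\ .
\]
Multiplying by $2/t=2m$ yields $2\ip S{\tilde S}-\norm{\tilde S}^2\le\norm S^2/\rho+O(1/m)$. With~\eqref{eq:avg} and~\eqref{eq:orth}, this proves~\eqref{eq:goal2}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:gauss}}

Section~\ref{sec:ach} showed that $\sigma^*\le\bar\sigma$. We prove the converse bounds.

\subsubsection{Weak side information}
Assume $s_B\le1$. By time-sharing with a small fraction of silence and by continuity in $D$, it suffices to consider a code with power at most $P$ and distortion at most $D$. Put $s=\bar\sigma$. We have
\begin{align*}
\tfrac12\log\tfrac1D\le I(A;BY)&=\tfrac12\log(1+s_B)+h(Y|B)-h(Y|A)\ ,\\
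I(A;A_sZ)&=\tfrac12\log(1+s)+h(Z|A_s)-h(Z|A)\ .
\end{align*}
Degradedness gives $I(X;Z|A)\le I(X;Y|A)$, that is, $h(Z|A)-h(Y|A)\le\frac12\log(P_Z/P_Y)$. Since $s\le\rho s_B$, Proposition~\ref{prop:key} with $v=P+P_Y$ gives
\[
h(Y|B)-h(Z|A_s)\le-\tfrac12\log\rho+s_B\omega_0(s_B)\ .
\]
As $\rho P_Y/P_Z=(1+s_B)D_0$, these relations combine into
\[
e^{2I(A;A_sZ)}\ge(1+s)(1+\eta)\,e^{-2s_B\omega_0(s_B)}\ .
\]
Observing $E$ is equivalent to observing $A_s$ and an independent $A_{s_E-s}$. By~\eqref{eq:epi},
\begin{equation}
\frac1{D_E^*}\ge1+s_E+(1+\bar\sigma)\eta-s_B\,\omega_1(s_B)\ ,\label{eq:weak}
\end{equation}
where $\omega_1=2(1+\rho)(1+s_ZP)\,\omega_0$.

\subsubsection{General side information}
Let $0<\delta\le\min\{s_B;(1+s_B)/2\}$ and $r=1+s_B-\delta$. With $G=A_{s_B-\delta}$, we may replace $B$ by $(G,A_\delta)$ and $E$ by $(G,A_{s_E-s_B+\delta})$. Reveal $G$ to Alice as well.

The vector $A'=\sqrt r\,(A-\bE[A|G])$ is standard Gaussian and independent of $G$. Any code for $A$ is thus a code for $A'$ with public randomness $G$, with distortion $rD$, and with side-information parameters $\delta/r\le1$ and $(s_E-s_B+\delta)/r$. The value of $\eta$ is unchanged, and the leakage decreases by $I(A;G)=\frac12\log r$. By Remark~\ref{rem:public} we may apply~\eqref{eq:weak} to $A'$. Multiplying by $r$ gives
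\begin{equation}
\sigma^*\eta\ge\min\{s_E\,;\,s_B+(\rho-1)\delta\}\,\eta-\delta\,\omega_1\Big(\frac{2\delta}{1+s_B}\Big)\ .\label{eq:conv}
\end{equation}

\subsubsection{End of proof}
For small $\delta$ the right side of~\eqref{eq:conv} exceeds $s_B\eta$, so $\sigma^*>s_B$.

For (b), let $x=(\bar\sigma-s_B)/(1+s_B)$. If $x\le(\rho-1)/2$, take $\delta=(\bar\sigma-s_B)/(\rho-1)$ in~\eqref{eq:conv}. This proves (b) with $\omega(x)=\omega_1(2x/(\rho-1))/(\rho-1)$. For larger $x$ one may take $\omega(x)=s_ZP$.

For the gap in (a), put $\xi=(\bar\sigma-s_B)\eta$. Then $\xi\le(s_E-s_B)\eta$. Also $\xi\le s_B$, because $(\rho-1)s_ZP<1$. Hence
\[
1+s_E+(1+s_B)\eta\ge(s_E-s_B)+s_B+s_B\eta\ge\xi\,(1/\eta+1+\eta)\ge3\xi\ .
\]
So the values of~\eqref{eq:sigma} at $\bar\sigma$ and at $s_B$ have ratio at most $4/3$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:strict}(b) and (c)}

We return to single letters. We first show that every point of the two regions in (b) satisfies
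\begin{equation}
\frac1{D_E}\ge\frac{F_E}{\min\{\ell\,;DF_B\}}\quad\text{for some } u\ge1,\ 0\le q\le p\le P\text{ with }F_B\le M\ .\label{eq:old}
\end{equation}

For the Gaussian hybrid scheme, the condition $g\le0$ and~\eqref{eq:g} give $F_B\le Me^{-2I(B;Y)}$. Moreover $I(A;UVBY)\ge\frac12\log(1/D)$. So~\eqref{eq:old} follows from~\eqref{eq:L} and~\eqref{eq:F}.

For the digital scheme, define $u\ge1$ and $p\in[0,P]$ by $e^{2I(A;UB)}=u+s_B$ and $e^{2I(X;Y|Q)}=1+s_Yp$, and put $q=p$. Then $I(U;A|B)\le I(Q;Y)$ gives $F_B=(u+s_B)(1+s_Yp)\le M$. The conditional EPI gives $e^{2I(A;UE)}\ge u+s_E$ and $e^{2I(X;Z|Q)}\ge1+s_Zp$. By degradedness,
\[
I(T;Y|Q)-I(T;Z|Q)\le I(X;Y|Q)-I(X;Z|Q)\le\tfrac12\log\frac{1+s_Yp}{1+s_Zp}\ .
\]
Finally $I(V;A|UB)\ge-\frac12\log\big(D(u+s_B)\big)$. Substituting in Theorem~\ref{th:dig} gives~\eqref{eq:old}.

\emph{Case $s_E\le\rho s_B$.} The difference $F_E-(1+s_E)D_0F_B$ is affine in $s_E$. It is nonnegative at $s_E=\rho s_B$ by~\eqref{eq:id}. It is nonnegative at $s_E=s_B$ because $(1+s_B)D_0(1+s_Yx)\le1+s_Zx$ for $x\le P$. So it is nonnegative in between, and~\eqref{eq:old} gives $\sigma\ge s_E$. By part (a), $s_E>\sigma^*$.

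\emph{Case $s_E>\rho s_B$.} By~\eqref{eq:old} and~\eqref{eq:id}, $\sigma\ge\rho s_B$, and equality requires $p=P$, $F_B=M$ and $\ell=DF_B$. The first two conditions force $q=P$. For the digital scheme this holds by definition. For the hybrid scheme, $p=P$ makes $X$ uncorrelated with $U$, while $F_B=M$ gives $I(B;Y)=0$ and makes $X$ uncorrelated with $A$. The third condition then reads $D=D_0$, which is excluded.

The parameters range over a compact set, since $1\le u\le M$. They are $(u,p)$ for the digital scheme, and the covariance matrices of $(A,X)$ with and without conditioning on $U$ for the hybrid one. The infimum of $\sigma$ is therefore strictly larger than $\rho s_B\ge\sigma^*$. This proves (b).

For (c), take $U=A_{(1+s_B)\eta}$, $V=A_{1/D-1-s_B}$, $Q$ constant and $T=X\sim\cN(0,P)$. The rate and distortion conditions of $\cR_{\rm out}$ hold, and the term in square brackets is zero. The resulting point has $\sigma=s_B<\sigma^*$. \hfill$\blacksquare$

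\subsubsection*{Numerical Results}
Take $P=1$, $P_Y=0.5$, $P_Z=1$ and $P_E=1$ as in~\cite{vps11}, with $P_B=4$ and the minimum distortion $D=4/15$. By~\eqref{eq:old} with $q=p$, the digital scheme gives $D_E<0.255$. Theorem~\ref{th:gauss} gives $0.3\le D_E^*<4/13\approx0.308$.

\begin{remark}
The exact value of $\sigma^*$ at a fixed $s_B\in(0,s_E)$ remains open. In particular, we do not know whether $\sigma^*=\rho s_B$ for all sufficiently small $s_B$.
\end{remark}

%==========================================================
\section{Secure Transmission of an Intermittent Source over an Erasure Wiretap Channel}
\label{sec:ex}

\subsection{System Model}

In this section information is measured in bits. Let $k\ge1$ and $K=2^k$. With probability $1/K$ the source letter $A$ is uniform on $\{0,1\}^{K(k+1)}$, and otherwise it equals an idle symbol. Bob observes the indicator $B$ that $A$ is not idle. Eve observes $B$ together with a copy of $A$ that is erased with probability $\frac12$.

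The channel input is $X=(X',X'')\in\{1,\dots,K\}\times\{0,1\}$, and Bob receives $Y=X$. Eve also receives $X$, except that $X''$ is erased with probability $\frac12$ when $X'=1$. We use Hamming distortion with $D=0$. Note that $H(A|B)=k+1$ equals the capacity of Bob's channel.

\subsection{Performance of Coding Schemes}

The \emph{$m$-letter extension} of an inner bound is obtained by applying it to blocks of $m$ symbols and dividing the equivocation by $m$.

\begin{theorem}[Intermittent sources]
\label{th:ex}
The largest achievable equivocation rate at $D=0$ is $1/(4K)$, and it is attained in $\cR_{\rm int}$. Every pair $(0,\Delta)$ in the $m$-letter extension of $\cR_{\rm sup}$, and hence of $\cR_{\rm hyb}$ or $\cR_{\rm dig}$, satisfies
\[
\Delta\le\frac1{4K}\Big(1-\big(1-\tfrac1K\big)^m\Big)\ .
\]
\end{theorem}

So no finite $m$ is optimal, and the single-letter hybrid scheme loses a factor of at least $K$.

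\begin{IEEEproof}
We use the following observation. If each coordinate of a vector is erased independently with probability $\frac12$, the erased set and its complement have the same law. By subadditivity, the unerased part carries on average at least half of the entropy. Thus, for any $W$ such that Eve's source erasures are independent of $(A^n,W)$,
\begin{equation}
H(A^n|E^nW)\le\tfrac12H(A^n|B^nW)\ .\label{eq:half}
\end{equation}

\emph{Achievability.} Take $V=A$. If $B=1$, let $X'=1$, let $X''$ be the first bit of $A$, and let $U$ consist of $B$ and the other bits. If $B=0$, draw $X$ uniformly from $\{2,\dots,K\}\times\{0,1\}$ and let $U=(B,X)$. Then $X$ is uniform and~\eqref{eq:m1b} holds with equality. Since $H(A|U)=H(X|U)=1/K$, \eqref{eq:g} gives $g=I(B;Y)$. The one bit not contained in $U$ escapes Eve with probability $\frac14$. Hence $H(A)-L_1=H(A)-L_2=1/(4K)$.

\emph{Converse.} By Fano's inequality, $H(A^n|B^nX^n)\le n\varepsilon'$, where $\varepsilon'\to0$ with the distortion. So $H(X^n)\ge n(k+1-\varepsilon')$, and the time-averaged input law tends to the uniform one. By~\eqref{eq:half},
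\[
H(A^n|E^nZ^n)\le\tfrac12\big(H(X^n|Z^n)+n\varepsilon'\big)\le\tfrac14\sum_{i=1}^n\Pr\{X_i'=1\}+\tfrac12n\varepsilon'\ .
\]
This gives $\Delta\le1/(4K)$.

\emph{Finite-letter bound.} Now $A,B,E,X,Z$ denote blocks of length $m$. Zero distortion and the rate condition of $\cR_{\rm sup}$ give
\[
H(B)+m(k+1)=I(A;UVBX)\le I(AUV;BX)\le H(B)+H(X|B)\ .
\]
Equality must hold throughout. So $X$ is uniform, independent of $B$, and a function of $(A,U,V)$. The chain rule and~\eqref{eq:half} then give
\[
H(A)-L_2=H(X|UBZ)-I(A;E|UBZ)\le H(X|UBZ)-\tfrac12H(A|UBZ)\ .
\]
Next, $H(A|B)=H(X|B)$, $g=I(U;A|B)-I(U;X|B)$ and $I(A;Z|UB)=I(X;Z|UB)-I(X;Z|UA)$. Therefore
\[
H(A|UBZ)=H(X|UBZ)+I(X;Z|UA)-g\ .
\]
In $\cR_{\rm sup}$ we have $m\Delta\le H(A)-L_2-[g]_+$. Since $g/2\le[g]_+$,
\[
m\Delta\le\tfrac12\big(H(X|UBZ)-I(X;Z|UA)\big)\ .
\]

Split the difference in parentheses according to the value of $B$. If all $m$ source letters are idle, $A$ is constant. By the argument that gave~\eqref{eq:half}, $Z$ then reveals at least half of the entropy of $X$ given $U$, so the difference is at most zero. For every other value of $B$ it is at most $H(X|Z)=m/(2K)$. These values have total probability $1-(1-1/K)^m$, which completes the proof.
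\end{IEEEproof}

%==========================================================
\end{document}
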